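\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hK}{\widehat{K}}
\renewcommand{\geq}{\geqslant}
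\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{definition}[defi]{Definition}
\newtheorem{remark}[defi]{Remark}
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}

\title[Automorphism group schemes over the integers]{Automorphism group schemes of smooth projective schemes over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Dedekind ring and let $G$ be an $R$-group scheme of finite type, not necessarily flat. We show that $G$ is the automorphism group scheme of a smooth Fano $R$-scheme if and only if it can be recovered, by Tannaka duality, from a single lattice. We then verify this criterion when $G$ is affine and flat, and when $G$ is separated and quasi-finite. In particular a flat $\bZ$-group scheme of finite type is the automorphism group scheme of a smooth projective $\bZ$-scheme exactly when it is affine, and every finite $\bZ$-group scheme, flat or not, is such an automorphism group scheme. We also exhibit two affine $\bZ$-group schemes of finite type which never occur.
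\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a Dedekind ring with fraction field $K$ and let $X$ be a smooth projective $R$-scheme. By a theorem of Grothendieck \cite{Gro61} the automorphisms of $X$ form a separated group scheme $\Aut(X)$, locally of finite type over $R$. The inverse problem asks which group schemes arise in this way. Over a field it has been studied at length, following questions of Brion \cite{Bri14}, \cite{Bri17}. We refer to \cite{LM20}, \cite{BB21} and \cite{Flo21} for abelian varieties, and to \cite{BS22} for connected groups, where singular $X$ are allowed. The result closest to ours is due to Florence \cite{Flo23}: every affine group scheme of finite type over a field is the automorphism group scheme of a smooth projective variety.

Over $\bZ$ the problem is part of the old question of describing all smooth projective $\bZ$-schemes, on which see \cite{BMP26}. Such schemes are scarce. There are no nonzero abelian schemes and no curves of positive genus among them (\cite{Fon85}, \cite{Abr88}), and no Enriques surfaces \cite{Sch23}. Two new difficulties appear. A general position argument does not give smoothness at all primes at once, and $\Aut(X)$ need not be flat, since automorphisms can jump in finitely many fibres. We know of no earlier general realization theorem over $\bZ$.

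In this article we determine the automorphism group schemes of Fano schemes over any Dedekind ring. We deduce a complete solution of the inverse problem over $\bZ$ for group schemes of finite type which are flat, or quasi-finite, or have connected fibres.

A subscript will denote base change, and $R[G]$ will be the ring of functions of an affine $R$-scheme $G$. Group schemes are \emph{not} assumed to be flat, and quasi-finite includes of finite type. Smooth projective $R$-schemes are assumed to have geometrically connected fibres, and such a scheme is \emph{Fano} if $\omega_{X/R}^{-1}$ is ample. A \emph{lattice} is a finitely generated projective $R$-module. The \emph{tensors} of a lattice $V$ are the elements of the modules $V^{a,b}:=V^{\otimes a}\otimes (V^{\vee})^{\otimes b}$. We call a group scheme \emph{tensorial} if it is isomorphic to the subgroup scheme of some $\GL(V)$ which fixes a given set of tensors. Our criterion is the following.

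\begin{theorem}\label{thmCRIT}
For a group scheme $G$ over a Dedekind ring $R$ the following conditions are equivalent:
\begin{enumerate}
\item $G\simeq \Aut(X)$ for a Fano $R$-scheme $X$;
\item $G\simeq \Aut(D)$ for a lattice $D$ endowed with a bilinear product;
\item $G$ is tensorial.
\end{enumerate}
When they hold, $X$ can be chosen so that each fibre is a rational variety and a complete intersection of divisors of bidegree $(1,1)$ in a product of two projective spaces.
\end{theorem}

The tensors in (3) may vanish modulo some primes, and this is one source of non-flat group schemes. The criterion applies to two large classes.

\begin{theorem}\label{thmREAL}
Let $G$ be a group scheme of finite type over a Dedekind ring $R$. Assume that $G$ is either affine and flat, or separated and quasi-finite. Then $G$ is tensorial. Hence $G\simeq\Aut(X)$ for a Fano $R$-scheme $X$.
\end{theorem}

That flat affine group schemes are tensorial is a form of Chevalley's theorem, proved over Dedekind schemes by Broshi \cite{Bro13}. The quasi-finite case needs a different argument. Even for finite $G$ the regular representation is not a lattice when $G$ is not flat, and it is not clear at first that $G$ has a faithful representation on a lattice.

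Condition (2) was studied over fields by Gordeev and Popov \cite{GP03}. Milne \cite{Mil20} established it for flat affine group schemes of finite type, provided that $R$ contains eight elements which are distinct modulo every maximal ideal. That hypothesis excludes $\bZ$, and the two theorems above remove it.

Theorem \ref{thmCRIT} will be proved in \S\ref{sec:proof}, using an algebra built in \S\ref{sec:algebra}. Theorem \ref{thmREAL} is the subject of \S\ref{sec:qf}. In \S\ref{sec:Z} we combine both with the theorem of Fontaine and Abrashkin and obtain the following statement, where $X$ is no longer assumed to be Fano.

\begin{corollary}\label{corZ}
Let $G$ be a group scheme of finite type over $\bZ$. Say that $G$ \emph{occurs} if $G\simeq \Aut(X)$ for some smooth projective $\bZ$-scheme $X$.
\begin{enumerate}
\item If $G$ is flat, then it occurs if and only if it is affine.
\item If $G$ is quasi-finite, then it occurs if and only if it is separated.
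\item If $G$ has connected fibres, then it occurs if and only if it is tensorial.
\end{enumerate}
\end{corollary}

Florence's theorem does not carry over to $\bZ$ word for word. We end \S\ref{sec:Z} with two affine group schemes of finite type which do not occur, one of them a closed subgroup scheme of $\SL_{2,\bZ}$. Outside the three cases of the corollary we only describe the group schemes coming from Fano schemes, and we do not know whether other smooth projective $\bZ$-schemes give further ones of finite type.

\section{Group schemes defined by a lattice}

\subsection{A reminder on tensors and Tannaka duality}

A \emph{representation} of an affine $R$-group scheme $G$ will always be a homomorphism $G\to \GL(V)$, where $V$ is a lattice. A tensor $t\in V^{a,b}$ is \emph{invariant} if it is fixed by $G(S)$ for every $R$-algebra $S$. The invariant tensors form the kernel of a linear map $V^{a,b}\to V^{a,b}\otimes R[G]$, so their formation commutes with flat base change.

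When $G$ is flat its representations form a Tannakian lattice in the sense of Duong and Hai \cite{DH18}, from which $G$ can be recovered. Without flatness the kernel of an equivariant map need not be a subrepresentation, and we will only use the following part of the formalism.

\begin{definition}
Let $V$ be a representation of $G$. We denote by $\Pi(G,V)$ the closed subgroup scheme of $\GL(V)$ which fixes all the $G$-invariant tensors of $V$.
\end{definition}

Thus $\Pi(G,V)$ is the group scheme of tensor automorphisms of the forgetful functor on the category of finite direct sums of the representations $V^{a,b}$. There is a natural homomorphism $G\to \Pi(G,V)$, and $G$ is tensorial if and only if it is an isomorphism for some $V$. As $R[\GL(V)]$ is noetherian, a tensorial group scheme is defined by finitely many tensors.

\begin{lemma}\label{lemSTRUCT}
Let $V$ be a lattice and let $U$ be a direct summand of a finite direct sum $T$ of modules $V^{a,b}$. The subgroup scheme of $\GL(V)$ which fixes a given set of tensors and preserves $U$ is tensorial.
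\end{lemma}

\begin{proof}
The inclusion $\iota:U\to T$ remains injective after any base change. So $g\in \GL(V_S)$ preserves $U_S$ if and only if $g\iota=\iota h$ for some $h\in \GL(U_S)$, and $h$ is then unique. Our group scheme is therefore the subgroup scheme of $\GL(V\oplus U)$ which fixes the projector onto $V$, the given tensors and the components of $\iota$. All of these are tensors of $V\oplus U$.
\end{proof}

\subsection{An algebra with prescribed automorphisms}\label{sec:algebra}

By an \emph{algebra} we mean here a lattice with a bilinear product, subject to no axiom. The goal of this section is to replace any finite set of tensors by one product. The use of a left identity for this purpose comes from \cite{GP03}; see also \cite{Mil20}. In place of distinct eigenvalues, which may not exist in $R$, we use a polynomial whose values at $0$ and $1$ are units.

\begin{proposition}\label{propALG}
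Let $G$ be tensorial. Then $G\simeq \Aut(D)$ for an algebra $D$ of rank at least $2$ which has a left identity.
\end{proposition}

\begin{proof}
Let $G\subset \GL(V)$ be defined by tensors $t_1,\dots,t_r$. Choose $h\geq 2$ at least as large as their degrees, and let
$$E:=\bigoplus_{j=0}^{h}(V\oplus V^{\vee})^{\otimes j}$$
be the truncated tensor algebra. Let $u_1,\dots,u_n$ be the following linear endomorphisms of $E$:
\begin{itemize}
\item the projectors onto the summands $V$ and $V^{\vee}$;
\item the pairing $V^{\vee}\otimes V\to R$, extended by zero on the other summands;
\item the left multiplications by $t_1,\dots,t_r$.
\end{itemize}
The automorphisms of the algebra $E_S$ which commute with the two projectors are given by the pairs $(g,g')\in \GL(V_S)\times \GL(V_S^{\vee})$. Such a pair commutes with the pairing exactly when $g'$ is the contragredient of $g$. It then commutes with the remaining $u_i$ exactly when $g$ fixes the $t_j$. So $G$ is the group scheme of automorphisms of $E$ commuting with $u_1,\dots,u_n$.

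Now put $f:=x^n-x+1$ and $A:=R[x]/(f)$. Note that $x$ is a unit of $A$. On $D:=Re\oplus A\oplus E$ we keep the products of $A$ and of $E$, we declare $e$ to be a left identity, and for $a\in A$, $v\in E$ we set
\begin{gather*}
a\cdot e=xa,\qquad v\cdot e=0,\qquad x^{i-1}\cdot v=u_i(v)\quad (1\leq i\leq n),\\
v\cdot 1_A=v,\qquad v\cdot x^{i}=0\quad (1\leq i\leq n-1).
\end{gather*}
Then $G$ acts on the algebra $D$, trivially on $Re\oplus A$.

Conversely let $g$ be an automorphism of $D_S$. Suppose that $z=\lambda e+a+v$ satisfies $z\cdot D_S=0$. From $z\cdot e=\lambda e+xa$ we get $\lambda=0$ and $a=0$, and then $v=z\cdot 1_A=0$. So $e$ is the only left identity of $D_S$. It is therefore fixed by $g$, and $g$ commutes with $\theta:z\mapsto z\cdot e$. As $f(0)=f(1)=1$, we have $\ker\theta=E_S$ and $\ker f(\theta)=A_S$, so $g$ preserves both. It fixes the identity $1_A$ of $A_S$, hence every $x^i=\theta^i(1_A)$. Its restriction to $E_S$ is thus an automorphism commuting with all the $u_i$, that is, an element of $G(S)$.
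\end{proof}

\section{Proof of Theorem \ref{thmCRIT}}\label{sec:proof}

A product on $D$ is an element of $D^{1,2}$, so (2) implies (3). The converse is Proposition \ref{propALG}. We now take $D$ as in that proposition, put $G:=\Aut(D)$, and build a Fano scheme $X$. We first realize $G$ as the group of symmetries of a flat, possibly singular, projective subscheme. We then encode this subscheme in a bilinear map, and the bilinear map in a projective bundle over a projective space. In this way smoothness at every prime is automatic.

We write $\bP(V)$ for the scheme of lines in a lattice $V$. Until the end of Lemma \ref{lemAUTX}, the letter $S$ denotes a noetherian local $R$-algebra.

Consider
$$Y:=\bP(D)\times \bP(D)\times \bP(D^{\vee})\times \bP^1,\qquad L:=\sO_Y(1,2,3,4),$$
and denote a point of $Y$ by $(x,y,\xi,s)$. Let $Z\subset Y$ be the disjoint union of
$$\{\xi(x)=0,\ s=0\},\qquad \{\xi(y)=0,\ s=1\},\qquad \{\xi(x\cdot y)=0,\ s=\infty\}.$$
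As $D$ has a left identity, none of the three multilinear equations vanishes on a fibre. Hence the three pieces are faithfully flat over $R$, and $Z$ has codimension $2$ in every fibre. The group scheme $G$ acts on $Y$ and on $L$, and it preserves $Z$.

\begin{lemma}\label{lemYZ}
The group $G(S)$ maps bijectively onto the group of $S$-automorphisms $g$ of $Y_S$ such that $g^*L_S\simeq L_S$ and $g(Z_S)=Z_S$.
\end{lemma}

\begin{proof}
The group $\Pic(Y_S)=\bZ^4$ restricts isomorphically to the Picard group of the closed fibre. There $g^*$ preserves the monoid of effective classes, so it permutes the four standard generators. It fixes $(1,2,3,4)$, hence each generator. Looking at their global sections we find that $g=(g_1,g_2,g_3,g_4)$, where $g_i$ is given by a linear automorphism of the $i$-th factor.

The schematic image of $Z_S$ in $\bP^1_S$ is the union of the sections $0,1,\infty$. So $g_4$ permutes these sections, and $(g_1,g_2,g_3)$ permutes the three divisors accordingly. Their multidegrees are distinct. Thus the permutation is trivial, $g_4$ is the identity, and each equation is preserved up to a unit of $S$.

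By the first two equations, $g_1$, $g_2$ and $g_3$ are induced by a single $h\in \GL(D_S)$. The third gives $h(x)\cdot h(y)=\lambda\, h(x\cdot y)$ for some $\lambda\in S^{\times}$. Then $\lambda^{-1}h$ is an automorphism of the algebra $D_S$, and it is the only scalar multiple of $h$ with this property.
\end{proof}

The next step uses the standard way of recording a coherent sheaf by two consecutive degrees of its module of sections, as in \cite{AK07}. Put $W:=H^0(Y,L)$, so that $Y$ is a closed subscheme of $P:=\Proj(\Sym W)$. Let $\sI\subset\sO_Y$ be the ideal of $Z$, and let $N$ be the finitely generated graded $\Sym W$-module with $N_j:=H^0(Y,\sI\otimes L^{j})$ for $j\geq 0$. For an integer $d$ set
$$I:=N_d,\qquad B:=N_{d+1},\qquad C:=\ker(W\otimes I\to B),\qquad \sF:=\sI\otimes L^d.$$
Write $w:=\rk W$ and $b:=\rk B$. We choose $d$ so large that:
\begin{enumerate}
\item[(i)] the formation of the lattices $I$ and $B$ commutes with any base change;
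\item[(ii)] the module $N_{\geq d}$ is generated by $I$, with relations generated by $C$;
\item[(iii)] $b\geq w+2$.
\end{enumerate}
Condition (i) follows from the flatness of $Z$ and Serre vanishing. As for (ii), the Koszul complex shows that for $i=0,1$ the graded modules $\Tor_i^{\Sym W}(N_{\geq d},R)$ and $\Tor_i^{\Sym W}(N,R)$ agree in degrees greater than $d+i$, and the latter vanish in large degrees. By (ii) there is an exact sequence
\begin{equation}\label{eqPRES}
C\otimes \sO_P(-1)\longrightarrow I\otimes \sO_P\longrightarrow \sF\longrightarrow 0,
\end{equation}
which remains exact after any base change.

Let $\Gamma(S)$ be the group of triples $(\alpha,\beta,\gamma)\in \GL(W_S)\times \GL(I_S)\times \GL(B_S)$ such that
$$\gamma(uf)=\alpha(u)\beta(f)\qquad \text{for all } u\in W_S,\ f\in I_S,$$
taken modulo the scalar triples $(\lambda,\lambda',\lambda\lambda')$. By (i) the lattices $W$, $I$ and $B$ are representations of $G$, so there is a homomorphism $G(S)\to\Gamma(S)$.

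\begin{lemma}\label{lemGAMMA}
The homomorphism $G(S)\to \Gamma(S)$ is bijective.
\end{lemma}

\begin{proof}
We begin with a remark. Let $Z',Z''\subset Y_S$ be closed subschemes of codimension at least $2$ in every fibre. As $Y_S$ is smooth over $S$, it has depth at least $2$ along $Z'\cup Z''$. The complement is therefore schematically dense and its ring of functions is $S$. It follows that any isomorphism of modules between the ideals of $Z'$ and $Z''$ is multiplication by a unit of $S$. If there is one, then $Z'=Z''$.

Injectivity follows from Lemma \ref{lemYZ}, because $L$ is very ample. Let now $(\alpha,\beta,\gamma)$ be a triple as above. Then $\alpha\otimes\beta$ preserves $C_S$. By \eqref{eqPRES}, the automorphism $g$ of $P_S$ defined by $\alpha$ satisfies $g^*\sF_S\simeq \sF_S$. The annihilator of $\sF_S$ is the ideal of $Y_S$, since $\sF_S$ is invertible on a schematically dense open subscheme of $Y_S$. So $g$ preserves $Y_S$, and $g^*L_S\simeq L_S$. By the remark $g$ also preserves $Z_S$. Hence $g$ comes from $G(S)$, by Lemma \ref{lemYZ}.

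After dividing by the triple of $g$ and by a scalar triple we may assume $\alpha=1$. Then $\beta$ induces an automorphism of $\sF_S$, which is a scalar by the remark. As $I_S=H^0(\sF_S)$, the map $\beta$ is a scalar. So is $\gamma$, because $W\otimes I\to B$ is surjective.
\end{proof}

We can now define $X$. For $f\in I$ let $\mu_f\in \Hom(W,B)$ be multiplication by $f$. The fibres of $Y$ are geometrically integral, so for every field $k$ over $R$
\begin{equation}\label{eqINJ}
\mu_f:W_k\to B_k \text{ is injective whenever } 0\neq f\in I_k.
\end{equation}
In particular $f\mapsto\mu_f$ identifies $I$ with a direct summand of $\Hom(W,B)$. Let $M\subset \Hom(B,W)$ be its orthogonal for the trace pairing, and put $m:=\rk M$. Since $w\geq 3$ and $\rk I\leq b$, we have $m=wb-\rk I\geq 2b$. We set
$$X:=\{([z],[\varphi])\in \bP(B)\times \bP(M)\ :\ \varphi(z)=0\}.$$
This is the zero scheme of a section of $W\otimes\sO(1,1)$. The next proof shows that it is the projectivization of a Steiner bundle in the sense of \cite{DK93}.

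\begin{lemma}\label{lemFANO}
The scheme $X$ is Fano over $R$. Its fibres are rational complete intersections of $w$ divisors of bidegree $(1,1)$.
\end{lemma}

\begin{proof}
We claim that the evaluation map $M\otimes\sO\to W\otimes \sO(1)$ on $\bP(B)$ is surjective. Otherwise there are a field $k$ over $R$ and nonzero elements $z\in B_k$, $\xi\in W_k^{\vee}$ with $\xi(\varphi(z))=0$ for all $\varphi\in M_k$. The rank one map $u\mapsto \xi(u)z$ is then orthogonal to $M_k$, so it is of the form $\mu_f$. This contradicts \eqref{eqINJ}.

Thus $X\to\bP(B)$ is the bundle of lines in a vector bundle of rank $m-w$. Hence $X$ is smooth and projective over $R$, with rational fibres, and it has codimension $w$ in every fibre of $\bP(B)\times\bP(M)$. By adjunction the anticanonical sheaf of each fibre is $\sO(b-w,m-w)$, which is ample.
\end{proof}

A triple $(\alpha,\beta,\gamma)$ satisfies $\gamma\mu_f\alpha^{-1}=\mu_{\beta(f)}$. It therefore acts on $X_S$ by $(z,\varphi)\mapsto(\gamma z,\alpha\varphi\gamma^{-1})$.

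\begin{lemma}\label{lemAUTX}
The homomorphism $\Gamma(S)\to \Aut(X)(S)$ is bijective.
\end{lemma}

\begin{proof}
The ideal of $X_S$ has a Koszul resolution by the sheaves $\bigwedge^jW_S^{\vee}\otimes\sO(-j,-j)$ with $1\leq j\leq w$. Recall that $w<b<m$. After twisting by $\sO(1,0)$ or by $\sO(0,1)$, all the cohomology of all these sheaves vanishes. After twisting by $\sO(1,1)$ the same holds for $j\geq 2$. Writing $H_1:=\sO_X(1,0)$ and $H_2:=\sO_X(0,1)$, we obtain
\begin{equation}\label{eqSECT}
H^0(X_S,H_1)=B_S^{\vee},\qquad H^0(X_S,H_2)=M_S^{\vee}.
\end{equation}
We also find that the forms of bidegree $(1,1)$ vanishing on $X_S$ are the forms $\xi(\varphi(z))$, for a unique $\xi\in W_S^{\vee}$.

As $X_S$ is a projective bundle over $\bP(B_S)$, its Picard group is free on $H_1,H_2$ and restricts isomorphically to that of the closed fibre. On the closed fibre both projections contract curves: for the second one, note that every $\varphi$ has a kernel of dimension at least $2$, by (iii). So the nef cone is spanned by $H_1$ and $H_2$, and an automorphism $g$ of $X_S$ permutes these two classes. It fixes each of them, by \eqref{eqSECT} and because $b\neq m$.

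By \eqref{eqSECT} again, $g$ is induced by a pair $(\gamma,\delta)\in \GL(B_S)\times\GL(M_S)$, unique up to scalars. This pair preserves the forms of bidegree $(1,1)$ vanishing on $X_S$. So there is a unique $\alpha\in\GL(W_S)$ such that $\delta(\varphi)(\gamma z)=\alpha(\varphi(z))$, that is, $\delta(\varphi)=\alpha\varphi\gamma^{-1}$. Thus $(\alpha,\gamma)$ preserves $M_S$, hence its orthogonal $I_S$, and there is a unique $\beta\in\GL(I_S)$ with $\gamma\mu_f\alpha^{-1}=\mu_{\beta(f)}$. Rescaling $\gamma$ and $\delta$ changes $(\alpha,\beta,\gamma)$ by a scalar triple. We have constructed the inverse map.
\end{proof}

The action of $G$ on $W$, $I$ and $B$ defines a morphism $G\to\Aut(X)$ between schemes locally of finite type over $R$. By Lemmas \ref{lemGAMMA} and \ref{lemAUTX} it is bijective on points with values in every noetherian local $R$-algebra. It is therefore étale, radicial and surjective, hence an isomorphism. With Lemma \ref{lemFANO} this proves that (3) implies (1), and also the last assertion of the theorem.

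It remains to show that (1) implies (3). We prove slightly more, for later use.

\begin{proposition}\label{propPOL}
Let $X$ be a smooth projective $R$-scheme and $L$ an ample line bundle on $X$. Assume that for every $R$-algebra $S$ and every $g\in\Aut(X)(S)$ we have $g^*L_S\simeq L_S$ locally on $\Spec(S)$. Then $\Aut(X)$ is tensorial.
\end{proposition}

\begin{proof}
Replacing $L$ by a power, we may assume that it is very ample and that the formation of $V:=H^0(X,L)$ commutes with base change. The isomorphisms $g^*L_S\simeq L_S$ are unique up to units of the base. They identify $\Aut(X)$ with the stabilizer in $\PGL(V)$ of $X\subset\bP(V^{\vee})$.

Let $d$ be large. Then $J:=\ker(V^{\otimes d}\to H^0(X,L^d))$ is a direct summand, its formation commutes with base change, and it defines $X$. So $\Aut(X)$ is the stabilizer of $J$. By the Skolem--Noether theorem $\PGL(V)$ is the subgroup scheme of $\GL(\End V)$ fixing the product of $\End V$. An element of it preserves $J$ if and only if it preserves the direct summand
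$$\Hom(V^{\otimes d},J)\subset \End(V^{\otimes d})=(\End V)^{\otimes d}.$$
We conclude by Lemma \ref{lemSTRUCT}.
\end{proof}

If $X$ is Fano, the proposition applies to $L=\omega_{X/R}^{-1}$. The proof of Theorem \ref{thmCRIT} is complete.

\section{Application: flat and quasi-finite group schemes}\label{sec:qf}

In this section we prove Theorem \ref{thmREAL}. Its first half is essentially \cite[Theorem 1.1]{Bro13}. We include the short argument in the form that we need.

\begin{proposition}\label{propFLAT}
An affine and flat $R$-group scheme $G$ of finite type is tensorial.
\end{proposition}

\begin{proof}
Over a Dedekind ring such a $G$ is a closed subgroup scheme of some $\GL(V)$ \cite[1.4.5]{BT84}. After adding a trivial representation we may assume that $V$ is free. Let $J$ be the ideal of $G$. Matrix coefficients give maps $V^{a,b}\to R[\GL(V)]$ which are equivariant for right translation, and their images span the target. So there are a finite direct sum $T$ of modules $V^{a,b}$ and an equivariant map $q:T\to R[\GL(V)]$ whose image contains generators of $J$.

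Let $U:=q^{-1}(J)$ be the kernel of $T\to R[G]$. As $G$ is flat, $U$ is a direct summand of $T$ and it is stable under $G$. Conversely, if $g\in\GL(V_S)$ preserves $U_S$, then $q(u)(g)=q(gu)(1)=0$ for all $u\in U$, so $g\in G(S)$. Lemma \ref{lemSTRUCT} applies.
\end{proof}

The rest of the section is devoted to the second half.

\begin{theorem}\label{thmQF}
A separated and quasi-finite $R$-group scheme is tensorial.
\end{theorem}

We will construct a lattice which behaves on every fibre like the regular representation, and then show that it has enough invariant tensors. The proof is divided into several lemmas, the first of which collects standard facts over a field.

Let $H$ be a finite group scheme over a field $k$, acting on $k[H]$ by right translation. We call a representation of $H$ \emph{regular} if it is isomorphic to $k[H]^{\oplus r}$ for some $r\geq 1$.

\begin{lemma}\label{lemREG}
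Let $V$ be a regular representation of $H$.
\begin{enumerate}
\item[(a)] The restriction of $V$ to a closed subgroup scheme $H'$ is regular.
\item[(b)] For every representation $W$ and every $i>0$ we have $H^i(H,V\otimes W)=0$.
\item[(c)] $H$ is the subgroup scheme of $\GL(V)$ fixing the $H$-invariant tensors in $V^{1,1}$ and $V^{1,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $H\to H/H'$ is an $H'$-torsor over an artinian scheme. So $k[H]$ is free of rank $|H'|$ over $k[H/H']$, and $k[H]\otimes_{k[H/H']}k[H]\simeq k[H]\otimes_k k[H']$. Letting $H'$ act on the second factors we get $k[H]^{\oplus|H'|}\simeq k[H']^{\oplus|H|}$. We conclude by the Krull--Schmidt theorem.

(b) By the tensor identity $V\otimes W$ is a direct sum of copies of $k[H]$, hence injective \cite[I.3]{Jan03}.

(c) Write $V=k[H]^{\oplus r}$ and let $\Delta$ be the comultiplication. Among the invariant tensors are the $r\times r$ matrix units, the componentwise product, and the endomorphisms $(\ell\otimes \mathrm{id})\circ\Delta$ for $\ell\in k[H]^{\vee}$. An element of $\GL(V_S)$ fixing them acts diagonally, through an automorphism $\tau$ of the scheme $H_S$ such that $\tau(xy)=x\tau(y)$. Thus $\tau$ is right translation by $\tau(1)\in H(S)$.
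\end{proof}

Now fix a nonzero prime $\fp$ of $R$. Let $\hR$ be the completion of $R$ at $\fp$, with uniformizer $\pi$, residue field $k$ and fraction field $\hK$. For an $\hR$-module $M$ and $n\geq 0$ put
$$\Phi_n(M):=M/(\pi M+M[\pi^n]),$$
where $M[\pi^n]$ is the submodule killed by $\pi^n$. Multiplication by $\pi^n$ gives a natural isomorphism
\begin{equation}\label{eqGR}
\Phi_n(M)\simeq \pi^nM/\pi^{n+1}M.
\end{equation}

\begin{lemma}\label{lemPHI}
For any $\hR$-modules $M,M'$ the natural map $\Phi_n(M)\otimes_k\Phi_n(M')\to\Phi_n(M\otimes M')$ is an isomorphism.
\end{lemma}

\begin{proof}
Both sides commute with direct sums and with filtered colimits. We may therefore take $M=\hR/\pi^i$ and $M'=\hR/\pi^j$ with $1\leq i,j\leq\infty$, where $\pi^{\infty}=0$. Then both sides are $k$ if $\min(i,j)>n$, and both are zero otherwise.
\end{proof}

It follows that $\Phi_n$ sends Hopf algebras to Hopf algebras. So every affine $\hR$-group scheme $F$ gives a chain of closed subgroup schemes
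$$F_k=F^{(0)}\supset F^{(1)}\supset F^{(2)}\supset\cdots,\qquad F^{(n)}:=\Spec\Phi_n(\hR[F]),$$
which is constant when $F$ is flat. For a representation $W$ of $F$ let $C^{\bullet}(F,W)$ be the Hochschild complex. It has terms $C^i(F,W)=W\otimes \hR[F]^{\otimes i}$, and we denote its differential by $\partial$. Over a field this complex computes cohomology \cite[I.4]{Jan03}. From \eqref{eqGR} and Lemma \ref{lemPHI} we get isomorphisms of complexes
\begin{equation}\label{eqHOCH}
\pi^nC^{\bullet}(F,W)/\pi^{n+1}C^{\bullet}(F,W)\simeq C^{\bullet}(F^{(n)},W_k).
\end{equation}

\begin{lemma}\label{lemINV}
Let $F$ be an affine $\hR$-group scheme, $W$ a representation of $F$, and $\bar t\in W_k$.
\begin{enumerate}
\item[(a)] If $\bar t$ has a lift $t\in W$ such that $\pi^nt$ is $F$-invariant, then $\bar t$ is $F^{(n)}$-invariant.
\item[(b)] The converse holds if $F$ is finite and $H^1(F^{(j)},W_k)=0$ for all $j$.
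\end{enumerate}
\end{lemma}

\begin{proof}
For any lift $t$, \eqref{eqHOCH} shows that $\bar t$ is $F^{(n)}$-invariant if and only if $\partial(\pi^nt)\in\pi^{n+1}C^1$. This gives (a).

For (b), suppose that $u\in W$ satisfies $\partial u\in\pi^jC^1$ with $j>n$. The class of $\partial u$ in $C^1(F^{(j)},W_k)$ is a cocycle, hence a coboundary. So $\partial(u+\pi^ju')\in\pi^{j+1}C^1$ for some $u'\in W$. Starting from $u=\pi^nt$ we obtain a convergent sequence whose limit is congruent to $\pi^nt$ modulo $\pi^{n+1}$. The limit is invariant, because the finitely generated module $C^1$ is $\pi$-adically separated.
\end{proof}

\begin{lemma}\label{lemLIFT}
Every finite $\hR$-group scheme $F$ has a representation $V$ such that both $V_k$ and $V_{\hK}$ are regular.
\end{lemma}

\begin{proof}
Put $A:=\hR[F]$ and $V_k:=k[F_k]$, of dimension $q$. Lift the matrix of this representation to $\rho\in\GL_q(A)$. We view elements of $A^{\otimes i}$ as functions on $F^i$. Assume that for some $n\geq 1$
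$$\rho(g)\rho(h)\rho(gh)^{-1}=1+\pi^nc(g,h)\quad\text{in }\GL_q(A\otimes A);$$
this holds for $n=1$. Computing $\rho(g)\rho(h)\rho(l)$ in two ways gives
$$\pi^n\bigl(\rho(g)c(h,l)\rho(g)^{-1}-c(gh,l)+c(g,hl)-c(g,h)\bigr)\equiv 0 \pmod{\pi^{n+1}}.$$
By \eqref{eqGR} and Lemma \ref{lemPHI}, the image of $c$ in $C^2(F^{(n)},\End V_k)$ is a cocycle. By Lemma \ref{lemREG} (a) and (b) it is the coboundary of the image of some $q\times q$ matrix $c'$ over $A$. Then $(1-\pi^nc')\rho$ satisfies our assumption with $n+1$ in place of $n$. As $A$ and $A\otimes A$ are complete and separated, in the limit we obtain a representation $V$ of $F$ lifting $V_k$.

Let $F^{\flat}\subset F$ be defined by the torsion ideal of $A$. It is a finite and flat subgroup scheme with generic fibre $F_{\hK}$. By Lemma \ref{lemREG} (a) there is an $r$ such that $V':=\hR[F^{\flat}]^{\oplus r}$ and $V$ have isomorphic reductions as representations of $F^{\flat}_k$. Apply Lemma \ref{lemINV} (b) to $F^{\flat}$, with $W=\Hom(V',V)$ and $n=0$. The isomorphism lifts to an $F^{\flat}$-equivariant map $V'\to V$, which is bijective by Nakayama's lemma. Hence $V_{\hK}$ is regular.
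\end{proof}

From now on $G$ is a separated and quasi-finite $R$-group scheme. By Zariski's main theorem it is open in a finite $R$-scheme. Open subschemes of a noetherian affine scheme of dimension at most one are affine, so $G$ is affine.

As $\hR$ is henselian, $G_{\hR}$ has a unique open and closed finite subgroup scheme $F$ with $F_k=G_k$. The open subschemes $F$ and $G_{\hK}$ cover $G_{\hR}$, and $(G_{\hR})^{(n)}=F^{(n)}$ for all $n$. Let $\Omega$ be an algebraic closure of $\hK$ and $\sO_{\Omega}$ its valuation ring. We say that a representation $V$ of $G_{\hR}$ is \emph{adapted} if:
\begin{itemize}
\item $V_k$ is regular;
\item there is an $F$-invariant vector $v\in V$, with $v\notin \pi V$, such that $\sigma v\in \pi V\otimes\sO_{\Omega}$ for every $\sigma\in G(\Omega)\smallsetminus F(\Omega)$.
\end{itemize}
The second condition will let us pass from $F$-invariants to $G$-invariants.

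\begin{lemma}\label{lemADAPT}
There is a representation $V$ of $G$ such that $V_K$ is regular and $V_{\hR}$ is adapted for every nonzero prime $\fp$.
\end{lemma}

\begin{proof}
We first work at one prime. Let $V_1$ be the representation of $F$ given by Lemma \ref{lemLIFT}, and identify $(V_1)_{\hK}$ with $\hK[F_{\hK}]^{\oplus r}$. The regular representation $(V_1)_k$ has a nonzero invariant vector. By Lemma \ref{lemINV} (b) it lifts to an $F$-invariant $v\in V_1$. As a representation of $F_{\hK}$ we have
$$\hK[G_{\hK}]^{\oplus r}=(V_1)_{\hK}\oplus Q,\qquad Q:=\hK[G_{\hK}\smallsetminus F_{\hK}]^{\oplus r}.$$
Let $s$ be the index of $F_{\hK}$ in $G_{\hK}$. By Lemma \ref{lemREG} (a) and the Krull--Schmidt theorem we can identify $Q$ with the generic fibre of $V_2:=V_1^{\oplus(s-1)}$.

For any integer $c$, the lattice $V_1\oplus\pi^{-c}V_2$ carries an action of $F$, and its generic fibre carries an action of $G_{\hK}$. These agree on $F_{\hK}$, so they glue to an action of $G_{\hR}$. For each of the finitely many $\sigma\in G(\Omega)\smallsetminus F(\Omega)$ the vector $\sigma v$ lies in $Q\otimes\Omega$. So this representation is adapted when $c$ is large. Its direct powers are adapted too.

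Choose $0\neq a\in R$ such that $G$ is finite and flat over $R[1/a]$. Taking direct powers, we may assume that the integer $r$ is the same at all the primes dividing $a$. Let $V\subset K[G_K]^{\oplus r}$ be the lattice which equals $R[G][1/a]^{\oplus r}$ over $R[1/a]$ and whose completions at those primes are the lattices just built. If $R'$ is the product of the completions of $R$ at those primes, then
$$0\longrightarrow R\longrightarrow R[1/a]\oplus R'\longrightarrow R'[1/a]\longrightarrow 0$$
is an exact sequence of flat modules. It stays exact after tensoring with $\End(V)\otimes R[G]^{\otimes i}$. For $i=1$ this glues the actions to a morphism $G\to\End(V)$, and for $i=0,2$ it shows that this morphism is a representation. At a prime not dividing $a$ we have $F=G_{\hR}$ and $V_{\hR}=\hR[F]^{\oplus r}$, which is adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQF}]
Let $V$ be as in Lemma \ref{lemADAPT} and put $\Pi:=\Pi(G,V)$. We show that $G\to\Pi$ is an isomorphism. Recall that invariants commute with flat base change. So $G_K\to\Pi_K$ is an isomorphism by Lemma \ref{lemREG} (c), and for every $\fp$ the group scheme $\Pi_{\hR}$ fixes all the $G_{\hR}$-invariant tensors of $V_{\hR}$.

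Fix $\fp$ and $n\geq 0$, and write $\Pi^{(n)}:=(\Pi_{\hR})^{(n)}$. Inside $\GL(V_k)$ we have $F^{(n)}\subset\Pi^{(n)}$, and we claim that equality holds. By Lemma \ref{lemREG} (a) and (c) it suffices to show that $\Pi^{(n)}$ fixes every $F^{(n)}$-invariant tensor $\bar t\in V_k^{1,b}$. By Lemma \ref{lemREG} (b) and Lemma \ref{lemINV} (b), such a $\bar t$ has a lift $t$ for which $\pi^nt$ is $F$-invariant.

To make this tensor $G$-invariant we use a trace. The quotient $G_{\hK}/F_{\hK}$ is finite étale, because $F_{\hK}$ is open. Let $u$ be an $F_{\hK}$-invariant vector in a representation $W$ of $G_{\hK}$. The map $g\mapsto gu$ is an invariant element of $W\otimes\hK[G_{\hK}/F_{\hK}]$. Applying the trace of the second factor we obtain a $G_{\hK}$-invariant vector of $W$, namely
$$\Tr(u)=\sum_{\sigma\in G(\Omega)/F(\Omega)}\sigma u.$$

Let $v$ be the vector which makes $V_{\hR}$ adapted, and take $u:=v^{\otimes N}\otimes\pi^nt$. Choose $j>n$ such that $\pi^j$ kills the torsion of $\hR[F]$. The tensors $\sigma t$ have bounded denominators, while $(\sigma v)^{\otimes N}$ is divisible by $\pi^N$ for $\sigma\notin F(\Omega)$. So for all large $N$
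$$\Tr(u)=u+\pi^ju'\qquad\text{with } u'\in V_{\hR}^{N+1,b}.$$
The tensor $u'$ is $F_{\hK}$-invariant. Hence $\partial u'$ is a torsion element of the Hochschild complex of $F$, and $\pi^ju'$ is $F$-invariant. Thus $\Tr(u)$ is invariant under both $F$ and $G_{\hK}$, hence under $G_{\hR}$, hence under $\Pi_{\hR}$. By Lemma \ref{lemINV} (a), the group scheme $\Pi^{(n)}$ fixes $\bar v^{\otimes N}\otimes\bar t$, where $\bar v\neq 0$ is the reduction of $v$. The same argument with $u=v^{\otimes N}$ shows that $\Pi_k$ fixes $\bar v^{\otimes N}$ for all large $N$. Therefore $\Pi^{(n)}$ fixes $\bar t$, and the claim is proved.

By the claim and \eqref{eqGR}, the map $R[\Pi]\to R[G]$ is an isomorphism modulo every power of every nonzero prime. It is also an isomorphism after tensoring with $K$. So $G\to\Pi$, which is a morphism between $R$-schemes of finite type, is bijective and induces isomorphisms on all completed local rings. It is therefore étale, radicial and surjective, hence an isomorphism.
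\end{proof}

Proposition \ref{propFLAT} and Theorem \ref{thmQF}, together with Theorem \ref{thmCRIT}, give Theorem \ref{thmREAL}.

\section{Application: schemes over the integers}\label{sec:Z}

We now take $R=\bZ$. The only arithmetic input is the theorem of Fontaine \cite{Fon85} and Abrashkin \cite{Abr88}: an abelian variety over $\bQ$ with good reduction at every prime is zero.

\begin{lemma}\label{lemPIC}
Let $X$ be a smooth projective $\bZ$-scheme. Then $\Pic^{\tau}_{X/\bZ}$ is finite over $\bZ$ and is killed by a positive integer.
\end{lemma}

\begin{proof}
By smooth and proper base change and the Néron--Ogg--Shafarevich criterion, the Albanese variety of $X_{\bQ}$ has good reduction everywhere. So it is zero, and all the fibres of $X$ have $b_1=0$. The scheme $\Pic^{\tau}_{X/\bZ}$ is an open subgroup scheme of $\Pic_{X/\bZ}$ which is proper over $\bZ$ \cite[8.4, Theorems 3 and 4]{BLR90}. Its fibres have dimension zero, so it is finite.

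Let $\mathfrak{a}$ be its augmentation ideal, a finitely generated abelian group. The orders of the fibres are bounded; let $n$ be a common multiple of them. Then $n$ kills every fibre, so $[n]^*\mathfrak{a}\subset p\mathfrak{a}$ for every prime $p$. Hence $[n^j]^*\mathfrak{a}\subset\bigcap_pp^j\mathfrak{a}$, which is zero for large $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
The three conditions are sufficient by Theorems \ref{thmCRIT} and \ref{thmREAL}. Conversely, suppose that $G=\Aut(X)$ is of finite type. It is separated, which settles (2). Let $L$ be ample on $X$, let $N$ kill $\Pic^{\tau}_{X/\bZ}$, and consider the morphism
$$G\longrightarrow\Pic_{X/\bZ},\qquad g\longmapsto g^*L\otimes L^{-1}.$$
If $G$ has connected fibres, this morphism factors through the open subscheme $\Pic^{\tau}_{X/\bZ}$. Then $L^N$ satisfies the hypothesis of Proposition \ref{propPOL}, which gives (3).

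In general the identity component of $G_{\bQ}$ fixes the class of $L^N$. So it embeds in a projective linear group, and $G_{\bQ}$ is affine. A flat and separated group scheme of finite type over a Dedekind ring is affine as soon as its generic fibre is affine \cite[Proposition 2.3.1]{Ana73}. This gives (1).
\end{proof}

In particular, everywhere good reduction puts no restriction on a linear automorphism group over $\bQ$. It also forces no relation between finite automorphism groups in finitely many given fibres.

\begin{corollary}\label{corFIB}
\leavevmode
\begin{enumerate}
\item Every linear algebraic group over $\bQ$ is isomorphic to $\Aut(X_{\bQ})$ for some Fano $\bZ$-scheme $X$.
\item Let $\Sigma$ be a finite set of primes. Let $H_0$ be a finite group scheme over $\bQ$ and, for $p\in\Sigma$, let $H_p$ be a finite group scheme over $\bF_p$. Then there is a Fano $\bZ$-scheme $X$ with $\Aut(X_{\bQ})\simeq H_0$ and $\Aut(X_{\bF_p})\simeq H_p$ for all $p\in\Sigma$.
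\end{enumerate}
\end{corollary}

\begin{proof}
For (1), embed the group in some $\GL_{n,\bQ}$ and apply Theorem \ref{thmREAL} to its schematic closure in $\GL_{n,\bZ}$.

For (2), extend $H_0$ to a finite étale group scheme over $\bZ[1/N]$, with $N$ divisible by the primes of $\Sigma$. Gluing it to $\Spec(\bZ)$ along the unit section gives a separated quasi-finite group scheme $G_0$ whose fibres at $\Sigma$ are trivial. For $p\in\Sigma$ let $\mathfrak{a}_p$ be the augmentation ideal of $\bF_p[H_p]$. The ring $\bZ\oplus\mathfrak{a}_p$ inherits a Hopf algebra structure over $\bZ$. Its spectrum $G_p$ is finite, with fibre $H_p$ at $p$ and trivial fibres elsewhere. Apply Theorem \ref{thmREAL} to $G_0\times\prod_{p\in\Sigma}G_p$.
\end{proof}

We close with the two examples announced in the introduction. In the first one the obstruction comes from comparing two primes.

\begin{example}
Let $T:=\mathbb{G}_{m,\bZ}^2$ and consider the involutions
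$$s_2:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s_3:=\begin{pmatrix}1&1\\0&-1\end{pmatrix},$$
whose product has infinite order. The closed subscheme
$$G:=T\ \sqcup\ T_{\bF_2}\,s_2\ \sqcup\ T_{\bF_3}\,s_3\ \subset\ T\rtimes\GL_2(\bZ)$$
is a subgroup scheme, because $\bF_2\otimes\bF_3=0$. It is affine and of finite type. We claim that it does not occur.

Suppose that $G\simeq\Aut(X)$. The fixed scheme $X^T$ is projective over $\bZ$, and it is smooth because $T$ is a torus \cite[Proposition A.8.10]{CGP15}. So each of its connected components meets every fibre. The finite set $\Psi$ of weights of $T$ on the tangent spaces at fixed points is therefore the same in all fibres. There is a fixed point by Borel's theorem, and $T$ acts faithfully on the tangent space there. Hence $\Psi$ generates the character group. The fibre at $2$ shows that $s_2$ permutes $\Psi$, and the fibre at $3$ shows that $s_3$ does. Then $s_2s_3$ has finite order, a contradiction.
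\end{example}

In the second example the obstruction is infinitesimal and is concentrated at one prime.

\begin{example}
Fix a prime $p$. Let $G\subset\SL_{2,\bZ}$ be the closed subgroup scheme defined by $pc=0$, where $c$ is the lower left entry. It contains the Borel subgroup scheme $Q:=\{c=0\}$. Its fibre at $p$ is $\SL_{2,\bF_p}$ and its other fibres are those of $Q$. We claim that $G$ is not tensorial. By Corollary \ref{corZ} (3) it then does not occur.

Suppose that $\rho:G\to\GL(V)$ identifies $G$ with $\Pi(G,V)$. For every representation $W$ of $\SL_{2,\bF_p}$ and every $i$, the restriction map $H^i(\SL_{2,\bF_p},W)\to H^i(Q_{\bF_p},W)$ is bijective \cite[II.4.7]{Jan03}. We take $W=\End(V_{\bF_p})$. For $i=2$ we see that $\rho_{\bF_p}$ lifts to a representation $\rho'$ of $\SL_{2,\bZ/p^2}$, since its restriction to $Q_{\bF_p}$ lifts. For $i=1$ we see that $\rho'$ can be chosen to agree with $\rho$ on $Q_{\bZ/p^2}$.

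Let $t$ be a $G$-invariant tensor. The morphism $g\mapsto\rho'(g)t$ factors through $(\SL_2/Q)_{\bZ/p^2}=\bP^1_{\bZ/p^2}$, so it is constant. Thus $\rho'$ takes values in $\Pi(G,V)$, and we obtain a morphism $\SL_{2,\bZ/p^2}\to G$ which is the identity modulo $p$. Pulling back the equation of $G$ gives $pc=0$ on $\SL_{2,\bZ/p^2}$, which is false.
\end{example}

\end{document}
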